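# Unconditional global well-posedness of the Zakharov–Kuznetsov equation in a strip for s > 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Zakharov–Kuznetsov equation in a strip with Dirichlet, Neumann, mixed or periodic boundary conditions. We prove global well-posedness in the unweighted space $H^s$, $1/2<s\le1$, with uniqueness among all weak solutions in $L^\infty_tH^s$. For general nonlinearities of polynomial growth we prove uniqueness in $L^\infty_tH^1$. This removes the weight from the uniqueness theorem of Baykova and Faminskii.

## 1. Introduction

On $\Sigma=\mathbb R\times(0,L)$ consider real solutions of
$$u_t+u_{xxx}+u_{xyy}+(g(u))_x=f,\qquad u|_{t=0}=u_0,\tag{1.1}$$
with one of the following boundary conditions:

- (a) $u|_{y=0}=u|_{y=L}=0$;
- (b) $u_y|_{y=0}=u_y|_{y=L}=0$;
- (c) $u|_{y=0}=u_y|_{y=L}=0$;
- (d) $u$ is $L$-periodic in $y$.

The Zakharov–Kuznetsov equation (ZK) is the case $g(u)=u^2/2$, $f=0$. Weak solutions are defined as in [BF, Definition 3.1], by testing against smooth functions of bounded support that satisfy the boundary conditions and vanish at $t=T$. For $1/2<s\le1$, let $\mathcal H^s$ be the subspace of $H^s(\Sigma)$ whose traces vanish on the Dirichlet sides, or agree on the two sides in case (d).

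### Known results

Let $g\in C^2$ with $|g''(u)|\le c(1+|u|^{b-1})$, $1\le b<2$. Let $(1+x_+)^\alpha u_0\in\mathcal H^1$ and $(1+x_+)^\alpha f\in L^1(0,T;\mathcal H^1)$, where $\alpha\ge0$. Baykova and Faminskii [BF, Theorem 1.2] proved that (1.1) has a weak solution in a weighted class $X^{1,\alpha}\subset L^\infty(0,T;H^1)$. They proved uniqueness in that class **when $\alpha\ge1/2$**.

The later uniqueness theorems for strips and half-strips in [F1, F2] also use weights. The preprint [AD] states local well-posedness in $L^2$ for a different problem, on a half-strip with a boundary condition at $x=0$.

More is known in the periodic case (d).

- Molinet and Pilod [MP] proved global well-posedness of ZK in $H^1$. Osawa [O] reached $s>9/10$ locally, and Osawa and Takaoka [OT] reached $s>29/31$ globally.
- The best local result I know is that of Cao-Labora [CL]: **$s>3/4$**, or $s>1/2$ under an additional low-frequency condition on the data. He also showed that without this condition the flow map is not $C^2$ for $s<3/4$.
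- The best global result I know is that of Nowicki-Koth [NK2]: **$s>11/13$**.
- Higher pure powers are treated in [FM, NK1, NK2].

These periodic results use Bourgain spaces, and give uniqueness in those spaces.

### New results

Both theorems hold for each of the conditions (a)–(d).

**Theorem 1.** *Let $1/2<s\le1$ and $u_0\in\mathcal H^s$. Then ZK has a global solution $u\in C(\mathbb R;\mathcal H^s)$. For every $T>0$, it is the only weak solution in $L^\infty(0,T;H^s(\Sigma))$ with datum $u_0$. The map $u_0\mapsto u$ is continuous from $\mathcal H^s$ to $C([-T,T];\mathcal H^s)$.*

**Theorem 2.** *Let $g\in C^1$ satisfy $|g'(u)-g'(0)|\le c(|u|+|u|^b)$ for some $b\ge1$. Let $u,\tilde u\in L^\infty(0,T;H^1(\Sigma))$ be weak solutions of (1.1) with data $u_0,\tilde u_0$ and forces $f,\tilde f\in L^1(0,T;\mathcal H^1)$. Then*
$$\|u-\tilde u\|_{L^\infty L^2}\le C\big(\|u_0-\tilde u_0\|_{L^2}+\|f-\tilde f\|_{L^1L^2}\big),$$
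*where $C$ depends only on $g,L,T$ and the norms of $u,\tilde u,f,\tilde f$ in the stated spaces. In particular, the solution in [BF, Theorem 1.2] is unique for every $\alpha\ge0$.*

In case (d), Theorem 1 lowers the local threshold $3/4$ and the global threshold $11/13$ to $1/2$. It needs no low-frequency condition, and it includes the range $1/2<s<3/4$ in which Picard iteration fails. Nothing is claimed for $s\le1/2$. The only result on (1.1) used below is the existence part of [BF, Theorem 1.2] with $\alpha=0$.

### Method

We decompose solutions according to their group velocity in $x$ and apply a virial identity to tensor products of the pieces. Such identities go back to Planchon and Vega [PV]. Their use to bootstrap bilinear estimates along a nonlinear flow follows Ifrim and Tataru [IT]; see also [HTZ].

The role of the velocity $3\xi^2+\eta^2$ comes from [MP]. Estimate (3.4) is a refined Strichartz estimate in the spirit of [KT]. The difference estimate is in the spirit of [MV], and the global argument is a variant of the $I$-method [CKSTT]. The counting argument in Section 7 adapts [TT, NK1].

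## 2. Preliminaries

Let $A=-\partial_y^2$ with the chosen boundary conditions. It has a real orthonormal eigenbasis $(e_l)$, where $e_l$ is a bounded multiple of $\sin\eta_ly$ or $\cos\eta_ly$. Here $\eta_l\in\frac{\pi}{2L}\mathbb N_0$, and each value occurs at most twice. We write $\hat p(\xi,l)$ for the Fourier transform in $x$ of the $l$-th coefficient of $p$, and call its support the spectrum of $p$. Put
$$\mathcal L=\partial_t+\partial_x^3-\partial_xA,\qquad V=-3\partial_x^2+A,$$
$$\omega=\xi^3+\xi\eta^2,\qquad v=\partial_\xi\omega=3\xi^2+\eta^2,\qquad r=(1+v)^{1/2}.$$
Then $\mathcal L$ acts as $\partial_t-i\omega$, the symbol of $V$ is $v$, and $\|p\|_{\mathcal H^s}\sim\|r^s\hat p\|_{L^2}$. The last formula defines $\mathcal H^s$ for other $s$.

A weak solution in $L^\infty H^s(\Sigma)$, $1/2<s\le1$, automatically lies in $L^\infty\mathcal H^s$. Indeed, at a Dirichlet side $y=0$, test with $\varphi(t,x)\,\varepsilon\zeta(y/\varepsilon)$, where $\zeta\in C_c^\infty(\mathbb R)$, $\zeta(0)=0$ and $\zeta'(0)=1$. Letting $\varepsilon\to0$ gives $\partial_x(u|_{y=0})=0$, so this $L^2$ trace vanishes. In case (d), the periodized test function gives equality of the two traces. Testing with $\varphi(t,x)e_l(y)$ shows that $\mathcal Lu=f-\partial_xg(u)$ holds mode by mode.

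**Frequencies.** Fix a smooth even $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le N}$ have symbol $\chi(r/N)$. Given a dyadic $K_0\ge1$, put
$$P_{K_0}=P_{\le K_0},\qquad P_N=P_{\le N}-P_{\le N/2}\quad(N>K_0),\qquad u_N=P_Nu.$$
A function *has frequency $N$* if its spectrum lies in $\{r\le3N\}$ and, when $N>K_0$, also in $\{r\ge N/3\}$. Conditions on symbols acting on such functions are required only on the slightly larger regions obtained by replacing $3$ with $4$. We write $K\ll N$ for $K\le2^{-10}N$. A triple of frequencies is *separated* if $N_{\min}\ll N_{\max}$, and *comparable* otherwise.

**Norms.** $J$ is always a time interval with $|J|\le1$. We write $\|\cdot\|$ for the spatial $L^2$ norm, and
$$\|\cdot\|_*=\|\cdot\|_{L^\infty_JL^2},\qquad\|\cdot\|_2=\|\cdot\|_{L^2_JL^2},\qquad\|\cdot\|_{4,2}=\|\cdot\|_{L^4_{t,x}L^2_y}.$$

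**Products.** For $l=(l_1,l_2,l_3)$ write $\eta_i=\eta_{l_i}$ and $\gamma=\int_0^Le_{l_1}e_{l_2}e_{l_3}\,dy$. The product-to-sum formulas give
$$|\gamma|\lesssim\gamma^*:=\sum_{\pm,\pm}\langle\eta_1\pm\eta_2\pm\eta_3\rangle^{-1}.$$
Summing $\gamma^*$ over one index with $\eta\lesssim N$, the other two being fixed, gives $O(\log 2N)$.

Suppose none of the four numbers $\eta_1\pm\eta_2\pm\eta_3$ vanishes. Then $\gamma=0$ in case (d). In the other cases a Neumann endpoint contributes zero to the integral, and a Dirichlet endpoint contributes a bounded multiple of $\eta_1\eta_2\eta_3/\prod(\eta_1\pm\eta_2\pm\eta_3)$. Hence
$$|\gamma|\lesssim\frac{\eta_1\eta_2\eta_3}{(\eta_3^2-\eta_2^2)^2}\qquad\text{if }|\eta_3-\eta_2|>2\eta_1.\tag{2.1}$$

Consider frequencies $N_1\le N_2\le N_3$ with $\xi_1+\xi_2+\xi_3=0$. If $N_2\ll N_3$, then $\eta_3\sim N_3$, and (2.1) gives $|\gamma|\lesssim N_1N_2N_3^{-3}$. In general (2.1) gives $|\gamma|\lesssim N_1|\eta_2-\eta_3|^{-2}$ when $|\eta_2-\eta_3|>8N_1$. So in all cases
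$$|\gamma|\,(N_1+|\eta_2-\eta_3|)\lesssim\frac{N_1N_2}{N_3}\,\gamma^*.\tag{2.2}$$

Let $p,q$ have frequencies $K_1,K_2$, and order $N,K_1,K_2$ as $N_{\min}\le N_{\rm med}\le N_{\max}$. By duality,
$$\|P_N(pq)\|_2\lesssim\Gamma\,\big\|\|p\|_{L^2_y}\|q\|_{L^2_y}\big\|_{L^2_{t,x}}.\tag{2.3}$$
Bernstein's inequality in $y$ always allows $\Gamma=N_{\min}^{1/2}$. If $N_{\rm med}\ll N_{\max}$, the bound on $\gamma$ and Cauchy–Schwarz allow $\Gamma=(N_{\min}N_{\rm med})^{3/2}N_{\max}^{-5/2}$.

## 3. Estimates for tensor products

In this section all functions have bounded spectrum, lie in $L^\infty_JL^2$, and satisfy $\mathcal Lp\in L^2_JL^2$. Let
$$U=p\otimes q=p(t,x,y)\,q(t,x',y').$$
Let $\mathcal L_2$ act as $\partial_t-i(\omega_1+\omega_2)$, so that $\mathcal L_2U=\mathcal Lp\otimes q+p\otimes\mathcal Lq$. Let $W=V-V'$, with symbol $v_1-v_2$, and let $X=\partial_x+\partial_{x'}$. Put
$$[U]^2=\|U\|_*^2+\|U\|_2\|\mathcal L_2U\|_2.$$

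For fixed $\xi=\xi_1+\xi_2$, $l_1$ and $l_2$, the function $H(\xi_1)=\omega_1+\omega_2$ is a polynomial with $H'=v_1-v_2$ and $H''=6\xi$.

**Lemma 3.1.** *We have*
$$\int_{\mathbb R}\Big|\int e^{i\sigma H}k(\xi_1)\,d\xi_1\Big|^2d\sigma\lesssim\int\frac{|k|^2}{|H'|}\,d\xi_1.\tag{3.1}$$
*If $k(t,\xi_1)$ is supported in $\{|H'|\ge D\}$, then*
$$\Big\|\int k\,d\xi_1\Big\|_{L^2(J)}^2\lesssim\frac1D\Big(\sum_{t\in\partial J}\|k(t)\|^2+\|k\|_2\,\|(\partial_t-iH)k\|_2\Big).\tag{3.2}$$

*Proof.* For (3.1), change variables on the at most two intervals where $H$ is monotone and use Plancherel's theorem.

For (3.2), let $F(t,\sigma)=\int e^{i\sigma H}k\,d\xi_1$. Then $(\partial_t-\partial_\sigma)F=G$, where $G=\int e^{i\sigma H}(\partial_t-iH)k\,d\xi_1$. Hence
$$\frac d{dt}\int_{-\infty}^0|F|^2d\sigma=|F(t,0)|^2+2\operatorname{Re}\int_{-\infty}^0\bar FG\,d\sigma.$$
Integrate over $J$ and apply (3.1) to $F$ and $G$. ∎

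We record two consequences. First, take $k=\hat U$, integrate in $\xi$ and sum in $l_1,l_2$. If $p,q$ have frequencies $K\ll N$, this gives
$$\big\|\|p\|_{L^2_y}\|q\|_{L^2_y}\big\|_{L^2_{t,x}}\lesssim N^{-1}[p\otimes q].\tag{3.3}$$
Second, for $\vartheta\ge1$,
$$\mathcal Lp=\partial_xF,\quad\|p\|_*\le c,\quad\|F\|_2\le\vartheta^2c\quad\Longrightarrow\quad\|p\|_{4,2}\lesssim\vartheta^{1/4}c.\tag{3.4}$$

To prove (3.4), use Bernstein's inequality on the part of $p$ with $x$-spectrum in $[-1,1]$. By symmetry we may then assume that the $x$-spectrum lies in $[1,\infty)$. For $U=p\otimes p$ we have $\|p\|_{4,2}^4=\|U|_{x=x'}\|_{L^2}^2$ and $\xi\ge\xi_1,\xi_2\ge1$. The set $\{|H'|<\vartheta\xi\}$ has length $\vartheta/3$, so it contributes $O(\vartheta c^4)$ by Cauchy–Schwarz. By (3.2), its complement contributes $O(\vartheta^{-1}(c^4+c^3\|F\|_2))=O(\vartheta c^4)$.

### The virial estimate

Fix a real even $\psi$ with $\hat\psi\in C_c^\infty(-1,1)$ and $\int\psi^2=1$. Let $1\le\kappa\le K_0/100$, and put $\psi_h=\psi(\kappa(x-x'-h))$. For real $p,q$ of frequencies $N_p,N_q$, let $N=\max(N_p,N_q)$ and define
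$$\mathcal M_\kappa(p,q)=\kappa^{1/2}\sup_h\|\psi_hWU\|_2+N\kappa^{3/2}\|U\|_*+\kappa^{-1/2}\|\mathcal L_2U\|_2.$$
For a real weight $\Phi(t,x)$ define the flux
$$\mathcal F(p,\Phi)=\max_{\mathcal B}\Big|\int_J\langle\mathcal Lp,\mathcal Bp\rangle\,dt\Big|,\qquad\mathcal B\in\{\Phi,\ N_p^{-2}(\Phi V+V\Phi)\}.$$
Let $\mathcal W(q)$ be the set of weights
$$\Phi(t,x)=\int_\Sigma\phi(x-x')\,q\,\tilde q\;dx'dy',\qquad\tilde q\in\{q,\ N_q^{-2}Vq\},$$
where $|\phi|\le1$ and $\phi'(x-x')=\pm\kappa\psi_h^2$ for some $h$. This set is invariant under translations in $x$. If $\|q\|_*\le1$, its elements are $O(1)$ and have $x$-spectrum in $(-2\kappa,2\kappa)$.

**Lemma 3.2.** *If $\|p\|_*,\|q\|_*\le1$, then*
$$\mathcal M_\kappa(p,q)^2\lesssim N^2\Big(\kappa^3+\sup_{\Phi\in\mathcal W(q)}\mathcal F(p,\Phi)+\sup_{\Phi\in\mathcal W(p)}\mathcal F(q,\Phi)\Big)+\frac{\|\mathcal Lp\|_2^2+\|\mathcal Lq\|_2^2}{\kappa}.$$
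*Moreover, for $\kappa=1$ and $\Phi\in\mathcal W(q)$,*
$$\|\mathcal L(\Phi p)\|_2\lesssim\mathcal M_1(p,q)+\|\mathcal Lq\|_2.\tag{3.5}$$

*Proof.* For any smooth $\phi=\phi(x-x')$, direct computation gives
$$[\mathcal L_2,\phi]=-\phi'W+3\phi''X,\qquad[W,\phi]=-6\phi'X.\tag{3.6}$$
Therefore
$$\frac d{dt}\langle\phi U,WU\rangle=-\langle\phi'WU,WU\rangle+3\langle\phi''XU,WU\rangle+\langle\mathcal L_2U,(\phi W+W\phi)U\rangle.$$
Take $\phi'=\kappa\psi_h^2$ with $|\phi|\le1$, and integrate over $J$. The endpoint terms are $O(N^2)$. Since $|\phi''|\lesssim\kappa^2|\psi_h|$, the second term on the right contributes at most $CN\kappa^{3/2}\cdot\kappa^{1/2}\|\psi_hWU\|_2$. Young's inequality absorbs this at the cost of $CN^2\kappa^3$.

In the last term, $\mathcal Lp\otimes q$ contributes
$$\langle\mathcal Lp,(\Phi_0V+V\Phi_0-2N_q^2\Phi_1)p\rangle,$$
where $\Phi_0,\Phi_1\in\mathcal W(q)$ correspond to the two choices of $\tilde q$. The contribution of $p\otimes\mathcal Lq$ is symmetric. This proves the first estimate.

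The spatial part of $\mathcal L$ is skew-adjoint, so
$$\mathcal L(\Phi p)=\int_\Sigma\big(\mathcal L_2(\phi U)\,\tilde q+\phi U\,\mathcal L\tilde q\big)\,dx'dy'.$$
Now (3.5) follows from (3.6) and Cauchy–Schwarz. ∎

### Trilinear forms

For a time-independent symbol $m$ put
$$\Lambda_m(p_1,p_2,p_3)=\int_J\sum_l\gamma\int_{\xi_1+\xi_2+\xi_3=0}m\prod_{i=1}^3\hat p_i(t,\xi_i,l_i)\,dt,$$
normalized so that $\Lambda_1=\int_J\int_\Sigma p_1p_2p_3$. Below, $\partial^j$ denotes any derivative of order $j$ in the $\xi$ variables.

**Lemma 3.3.** *Let the frequencies of $p_1,p_2,p_3$ be $\lesssim N$, with that of $p_1$ or $p_2$ comparable to $N$. Suppose that on the support of $m$ we have $|v_1-v_2|\ge D$, and that for each $(\xi_3,l_3)$ at most $n$ values of $l_1$ occur there.*

*(a) If $|\gamma m|\le\gamma^*$, then*
$$|\Lambda_m|\lesssim(n/D)^{1/2}\log N\;[p_1\otimes p_2]\,\|p_3\|_2.$$

*(b) If $D\ge\kappa N$, assume also that $|\gamma\,\partial^jm|\le\kappa^{-j}\gamma^*$ for $j=1,2$. Then, for every $D>0$,*
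$$|\Lambda_m|\lesssim\frac{n^{1/2}\log N}{\sqrt{D(D+\kappa N)}}\;\mathcal M_\kappa(p_1,p_2)\,\|p_3\|_2.$$

*Proof.* (a) Let $U=p_1\otimes p_2$, and let $I(\xi_3,l_3)$ be the set of values of $l_1$ that occur. By (3.2),
$$\Big\|\int\gamma m\,\hat U\,d\xi_1\Big\|_{L^2(J)}\le\gamma^*\,1_{I(\xi_3,l_3)}(l_1)\,B(\xi_3,l_1,l_2),\qquad\|B\|_{L^2\ell^2}\lesssim D^{-1/2}[U].$$
Put $G(\xi_3,l_3)=\|\hat p_3(\cdot,\xi_3,l_3)\|_{L^2(J)}$. By Cauchy–Schwarz,
$$|\Lambda_m|\lesssim\Big(\int\sum_l\gamma^*B^2\Big)^{1/2}\Big(\int\sum_l\gamma^*1_IG^2\Big)^{1/2}.$$
Sum the first factor in $l_3$, and the second in $l_2$ and then $l_1$. This proves (a). The product form of $U$ was not used.

(b) Write $\mathcal M=\mathcal M_\kappa(p_1,p_2)$. Since $[U]^2\lesssim\mathcal M^2/(\kappa N)$, part (a) covers $D\le C\kappa N$. So let $C\kappa N<D\lesssim N^2$, with $C$ large.

Put $Z_h=\psi_hU$, so that $U=\kappa\int\psi_hZ_h\,dh$. The function $|\psi'|^2$ is dominated by an integrable superposition of translates of $\psi^2$. Hence (3.6) gives
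$$\|WZ_h\|_2\lesssim\kappa^{-1/2}\mathcal M,\qquad\|\mathcal L_2Z_h\|_2\lesssim\kappa^{1/2}\mathcal M.$$
The part $Z_h'$ of $Z_h$ with spectrum in $\{|v_1-v_2|\ge D/2\}$ therefore satisfies $[Z_h']^2\lesssim\mathcal M^2/D$.

For fixed $\xi_3$ and $l$ we have $\int m\,\widehat{\psi_hZ_h}\,d\xi_1=\int m_h\hat Z_h\,d\xi_1$, where
$$m_h=c\int m(\xi_1+\kappa\sigma,\xi_2-\kappa\sigma)\,\hat\psi(\sigma)e^{-i\kappa\sigma h}\,d\sigma.$$
Two integrations by parts give $|\gamma m_h|\lesssim\langle\kappa h\rangle^{-2}\gamma^*$. The shift changes $v_1-v_2$ by $O(\kappa N)$. So $m_h$ is supported in $\{|v_1-v_2|\ge D/2\}$, with the same sets $I(\xi_3,l_3)$. Apply (a) to $m_h$ and $Z'_h$, and integrate against $\kappa\,dh$. ∎

**Lemma 3.4.** *Let $p_i$ have frequency $N_i$.*

*(a) Suppose all $N_i\sim N$, $|m|\le|v_1-v_2|/N$, and $|\partial^jm|\le\kappa^{1-j}$ for $j=1,2$. Then*
$$|\Lambda_m|\lesssim N^{-1/2}\log^2N\;\mathcal M_\kappa(p_1,p_2)\,\|p_3\|_2.$$

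*(b) Suppose $N_1\le N_2\le N_3$, $N_1\ll N_3$, and $|\partial^jm|\le\kappa^{-j}(N_1+|\eta_2-\eta_3|)$ for $j=0,1,2$. Then*
$$|\Lambda_m|\lesssim N_1^{3/2}N_2N_3^{-3}\log N_3\;\mathcal M_\kappa(p_1,p_3)\,\|p_2\|_2.$$
*Up to a constant, the hypothesis of (b) holds for $m=\sum_iF(\xi_i,\eta_i)$ if $F$ is odd in $\xi$, $|\nabla F|\lesssim1$ and $|\partial_\xi^2F|\lesssim1/K_0$.*

*Proof.* (a) Split $m$ smoothly into pieces $m_D$ with $|v_1-v_2|\sim D\lesssim N^2$, $D\in2^{\mathbb Z}$. Lemma 3.3(b) applies to $(N/D)m_D$ with $n\lesssim N$. It remains to note that $\sum_D(D/(D+\kappa N))^{1/2}\lesssim\log N$.

(b) Use (2.2) and Lemma 3.3(b) for the pair $(p_1,p_3)$, with $D\sim N_3^2$ and $n\lesssim N_1$. For the last assertion, oddness and the Lipschitz bound give $|m|\lesssim|\xi_1|+|\eta_2-\eta_3|$. The derivative bounds follow from $\kappa\le K_0\le N_1$. ∎

## 4. Estimates for one solution

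In Sections 4–6 the equation is ZK. Fix $1/2<s<1$ and put $\delta=(2s-1)/4$.

Let $(c_K)_{K\ge K_0}$ be positive numbers such that $K^sc_K$ is nonincreasing, $Kc_K$ is nondecreasing, and $c_{K_0}\le R$. Put
$$b_K=1+K^{1/2+\delta}c_K,\qquad\kappa_K=b_K^{2/3}.$$
Then $b_N\le b_K\le(N/K)^{1/2}b_N$ for $K\le N$. Since $\kappa_{K_0}\le(1+RK_0^{3/4})^{2/3}$, we have $\kappa_{K_0}\le K_0/100$ once $K_0$ is large in terms of $R$. We assume this.

**Proposition 4.1.** *Let $u$ be a weak solution on $J$ with $\|u_K\|_*\le c_K$ for all $K$. With constants depending only on $s,L,R$,*
$$\|P_N(u^2)\|_2\lesssim\kappa_N^2c_N,\qquad\|u_N\|_{4,2}\lesssim\kappa_N^{1/4}c_N,\tag{4.1}$$
$$\mathcal M_{\kappa_K}(u_K,u_N)\lesssim b_KNc_Kc_N\qquad(K\le N).\tag{4.2}$$
*If $|\Phi|\lesssim1$ has $x$-spectrum in $[-2\kappa,2\kappa]$, where $0\le\kappa\le K_0/100$, then*
$$\mathcal F(u_N,\Phi)\lesssim\big(\kappa\kappa_N^2+N^{-\delta/2}b_N^2\big)c_N^2.\tag{4.3}$$

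*Proof.* To work only with finite quantities, we insert a factor $\rho_N=1+N/N_*$. The final bounds are uniform in $N_*$, so we may then let $N_*\to\infty$.

*Step 1: proof of (4.1).* Let $\Theta\ge1$ be the least constant such that $\|P_N(u^2)\|_2\le\Theta\rho_N\kappa_N^2c_N$ for all $N$. It is finite, because $u\in L^\infty_tL^4$ by Bernstein's inequality and $Nc_N$ is bounded below. By (3.4),
$$\|u_K\|_{4,2}\lesssim(\Theta\rho_K)^{1/8}\kappa_K^{1/4}c_K.$$
We apply (2.3) to $P_N(u_{K_1}u_{K_2})$, $K_1\le K_2$, in three cases.

- If $K_1\sim K_2\gtrsim N$, use $\Gamma\le N^{1/2}$ and Hölder's inequality. The sum is $\lesssim(\Theta\rho_N)^{1/4}N^{1/2}\kappa_N^{1/2}c_N^2\le(\Theta\rho_N)^{1/4}\kappa_N^2c_N$.
- If $K_2\ll N$, use $\Gamma=N^{1/2}\prod_i(K_i/N)^{3/2}$ and $\kappa_K^{1/4}c_K\le(N/K)^{13/12}\kappa_N^{1/4}c_N$. The sum obeys the same bound.
- If $K_1\ll K_2$ and $K_2\gtrsim N$, use (3.3). We have $\|\mathcal Lu_K\|_2\lesssim\Theta\rho_KK\kappa_K^2c_K$, and $K\kappa_K^2$ is nondecreasing. So the term is $\lesssim(K_1/K_2)^{1/2}c_{K_1}(\Theta\rho_{K_2})^{1/2}\kappa_{K_2}c_{K_2}$. Since $c_{K_1}\le R$ and $s>1/2$, the sum is $\lesssim(\Theta\rho_N)^{1/2}\kappa_Nc_N$.

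Thus $\Theta\lesssim\Theta^{1/2}$, which proves (4.1).

*Step 2: the flux.* Let $\beta\ge1$ be the least constant such that
$$\mathcal M_{\kappa_K}(u_K,u_N)\le\beta\rho_Nb_KNc_Kc_N\qquad(K\le N).$$
It is finite by (4.1) and the trivial bound $\|WU\|_2\lesssim N^2c_Kc_N$. We claim that
$$\mathcal F(u_N,\Phi)\lesssim\big(\kappa\kappa_N^2+\beta\rho_NN^{-\delta/2}b_N^2\big)c_N^2.\tag{4.4}$$

We have $\langle\mathcal Lu_N,\mathcal Bu_N\rangle=\frac12\langle u^2,\partial_xP_N\mathcal Bu_N\rangle$. Let $\mu=P_N^2$ or $\mu=2N^{-2}VP_N^2$, according to the choice of $\mathcal B$, and put $\mathcal T=\partial_x\mu$.

Bernstein's inequality gives $\|\Phi_x\|_\infty\lesssim\kappa$. On each mode, the convolution kernels of $\partial_xP_N$, $N^{-2}\partial_xP_NV$ and $\mathcal T$ have uniformly bounded first absolute moments. So their commutators with $\Phi$ have $L^2$ operator norm $O(\kappa)$. Hence $\partial_xP_N\mathcal Bu_N-\Phi\mathcal Tu$ has frequency $N$ and norm $O(\kappa c_N)$. By (4.1) it contributes $O(\kappa\kappa_N^2c_N^2)$.

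It remains to bound $\iint\Phi u^2\mathcal Tu$. Expanding dyadically and symmetrizing, we must sum
$$I=\iint\Phi\big[(\mathcal Tu_1)u_2u_3+u_1(\mathcal Tu_2)u_3+u_1u_2(\mathcal Tu_3)\big],\qquad u_i=u_{N_i},$$
over $N_1\le N_2\le N_3$ with some $N_i\sim N$. Write $\mu_i$ for the symbol of $\mu$ at $(\xi_i,\eta_i)$.

For a comparable triple, integration by parts gives
$$I=-\iint\Phi_x(\mu u_1)u_2u_3+\Lambda_m(u_1,u_2,\Phi u_3)+\Lambda_m(u_1,u_3,\Phi u_2),\qquad m=i\xi_2(\mu_2-\mu_1).$$
The first term is $\lesssim\kappa N^{1/2}\|u_1\|_2\|u_2\|_{4,2}\|u_3\|_{4,2}\lesssim\kappa\kappa_N^2c_N^2$. Since $|\mu_1-\mu_2|\lesssim N^{-2}|v_1-v_2|$, Lemma 3.4(a) with parameter $\kappa_{N_1}$ bounds the others by
$$\beta\rho_Nb_NN^{1/2}c_N^3\log^2N\le\beta\rho_NN^{-\delta}b_N^2c_N^2\log^2N.$$

For a separated triple,
$$I=\Lambda_m(u_1,\Phi u_2,u_3)-\Lambda_1(u_1,[\mathcal T,\Phi]u_2,u_3),\qquad m=i\sum_j\xi_j\mu_j.$$
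Apply Lemma 3.4(b) to both terms, with parameter $\kappa_{N_1}$. For the second term use $\kappa\le N_1$. Since $N_2c_{N_2}\le N_3c_{N_3}$, we get
$$|I|\lesssim\beta\rho_{N_3}\,\frac{N_1^{3/2}c_{N_1}b_{N_1}}{N_3}\,c_{N_3}^2\log N_3.\tag{4.5}$$
The sequence $K^{3/2}c_Kb_K$ is nondecreasing. So (4.5) is $\lesssim\beta\rho_{N_3}N_3^{-\delta}b_{N_3}^2c_{N_3}^2\log N_3$. There are $O(\log^2N_3)$ choices of $N_1,N_2$, and $\rho_Kc_K^2$ is nonincreasing because $2s>1$. Summing over $N_3\gtrsim N$ proves (4.4).

*Step 3.* Apply Lemma 3.2 to $u_K/c_K$ and $u_N/c_N$, with $\kappa=\kappa_K\ge\kappa_N$. By (4.1), (4.4) and $\kappa_K^3=b_K^2$, its right side is $\lesssim\beta\rho_Nb_K^2N^2$. Hence $\beta\lesssim\beta^{1/2}$. This proves (4.2) and (4.3). ∎

If $u$ is bounded in $L^\infty\mathcal H^s$, we may fix $K_0$ and take $c_K=R(K_0/K)^s$, with $R$ a multiple of that bound. Then $b_K\sim1$. Taking $\Phi=1$ and $\kappa=0$ in (4.3) gives
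$$\|u_N\|_{L^\infty(0,T;L^2)}^2\le\|u_N(0)\|^2+CN^{-2s-\delta/2},\tag{4.6}$$
where $C$ depends on $T$ and $\|u\|_{L^\infty\mathcal H^s}$.

## 5. The difference of two solutions

Let $E=\langle\partial_x\rangle^{1/2}$.

**Proposition 5.1.** *If $u,\tilde u\in L^\infty(0,T;\mathcal H^s)$ are weak solutions, then*
$$\sup_N\|E^{-1}(u-\tilde u)_N\|_{L^\infty(0,T;L^2)}\le C\|u(0)-\tilde u(0)\|,$$
*where $C$ depends only on $s,L,T$ and the norms of $u,\tilde u$.*

*Proof.* Choose $K_0$ and $c_K\sim K^{-s}$ as for (4.6). Constants may now depend on the norms of $u,\tilde u$. In particular $r\sim N$ at every frequency $N$, including $K_0$. Put
$$w=u-\tilde u,\qquad a=\tfrac12(u+\tilde u),\qquad z=E^{-1}w,\qquad d=\sup_N\|z_N\|_*.$$
Then $\mathcal Lw=-\partial_x(aw)$. We may assume $d>0$. Let $\mathcal P$ be the family of all functions $u_K/c_K$, $\tilde u_K/c_K$ and $z_K/d$. We use Section 3 with $\kappa=1$.

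*Step 1: $\|\mathcal Lp\|_2\lesssim N_p$ for all $p\in\mathcal P$.* For $u$ and $\tilde u$ this follows from (4.1).

Let $\Theta\ge1$ be the least constant with $\|P_N(aw)\|_2\le\Theta N^{1/2}d$ for all $N$. It is finite because $aw\in L^2$. By (3.4), $\|w_K\|_{4,2}\lesssim\Theta^{1/8}K^{1/2}d$. By (4.1), $\|a_K\|_{4,2}\lesssim K^{-s}$. In (2.3) we have $\sum_{K_2}\Gamma K_2^{1/2}\lesssim(NK_1)^{1/2}$, so
$$\|P_N(aw)\|_2\lesssim\Theta^{1/8}N^{1/2}d\sum_{K_1}K_1^{1/2-s}.$$
Thus $\Theta\lesssim1$, and $\|\mathcal Lz_N\|_2\lesssim Nd$.

*Step 2: reduction to a flux estimate.* For $p,q\in\mathcal P$ let $\varrho\ge1$ be the ratio of their frequencies. Let $\beta\ge1$ be the least constant such that
$$\mathcal M_1(p,q)\le\beta\max(N_p,N_q)\,\varrho^{2/3}\qquad(p,q\in\mathcal P).\tag{5.1}$$
This constant is finite. For pieces of $u$ and $\tilde u$, that follows from Lemma 3.2 and (4.3). Also $z_K=E^{-1}(u_K-\tilde u_K)$, the operator $E^{-1}$ is convolution in $x$ with an $L^1$ kernel, and $\mathcal M_1$ is a translation-invariant seminorm in each argument.

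We claim that for $q\in\mathcal P$ and $\Phi\in\mathcal W(q)$,
$$\mathcal F(z_N,\Phi)\lesssim|J|^{1/4}\beta\,\varrho^{5/4}d^2,\qquad\varrho=\max(N/N_q,N_q/N),\tag{5.2}$$
and that the same holds for $\Phi=1$ with $\varrho=1$. The proof applies equally when the flux is integrated over a subinterval of $J$.

Assume (5.2). Lemma 3.2 gives $\mathcal M_1(p,q)^2\lesssim\beta\max(N_p,N_q)^2\varrho^{5/4}$. Since $5/4<4/3$, we get $\beta\lesssim\beta^{1/2}$, so $\beta\lesssim1$. Now take $\Phi=1$, and let $t_0$ be the left endpoint of $J$. Then
$$d^2\le\sup_N\|z_N(t_0)\|^2+C|J|^{1/4}d^2.$$
Choosing $|J|$ small and iterating proves the proposition. It remains to prove (5.2).

*Step 3: the symbol.* We have
$$\langle\mathcal Lz_N,\mathcal Bz_N\rangle=\int_\Sigma a\cdot Ez\cdot\partial_xE^{-1}P_N\mathcal BP_Nz.$$
Give the two factors $z$ the indices $1,2$, and give $a$ the index $3$. Let $\theta=-(\xi_1+\xi_2+\xi_3)$ be the frequency of $\Phi$. As a form in $(z,z,a,\Phi)$, the expression has symbol
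$$m_0=i\langle\xi_1\rangle^{1/2}\,\frac{\xi_2+\theta}{\langle\xi_2+\theta\rangle^{1/2}}\,\mu(\xi_2,\eta_2,\theta).$$
For $|\theta|\le4$, the factor $\mu$ is bounded and supported in $r_2\le2N$. Its derivatives of positive order in $\xi_2,\theta$ are $O(1/N)$, and at $\theta=0$ it depends only on $r_2$.

Let $m$ be the symmetrization of $m_0$ in the indices $1,2$. For $|\theta|\le4$ and every $j\ge0$,
$$|\partial^jm|\lesssim_j\min\big\{(\langle\xi_1\rangle\langle\xi_2\rangle)^{1/2},\ \langle\xi_3\rangle+|r_1-r_2|\big\}.\tag{5.3}$$
The first bound is immediate. For the second, derivatives of positive order in $(\xi_1,\xi_2,\theta)$ are
$$\lesssim(\langle\xi_1\rangle/\langle\xi_2\rangle)^{1/2}+(\langle\xi_2\rangle/\langle\xi_1\rangle)^{1/2}\lesssim\langle\xi_3\rangle^{1/2}.$$
So it suffices to bound $m$ at $\theta=0$. There
$$2m=i(\langle\xi_1\rangle\langle\xi_2\rangle)^{1/2}(\sigma_1\mu_1+\sigma_2\mu_2),\qquad\sigma_i=\xi_i/\langle\xi_i\rangle.$$
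Now (5.3) follows from
$$|\sigma_1+\sigma_2|\lesssim\frac{|\xi_1+\xi_2|}{\langle\xi_1\rangle+\langle\xi_2\rangle},\qquad|\mu_1-\mu_2|\lesssim\frac{|r_1-r_2|}{r_1+r_2}.$$

The weight can be *attached* to any one of the three factors. To attach it to the third, use coordinates $\xi_1,\xi_2,\theta$ and write
$$\chi(\theta/2)\,m=\int m_h(\xi_1,\xi_2)e^{ih\theta}\,dh.$$
On functions $p_1,p_2,p_3$, the form then equals $\int\Lambda_{m_h}(p_1,p_2,\Phi(\cdot+h)p_3)\,dh$. Integrating by parts twice in $\theta$ shows that $\langle h\rangle^2m_h$ obeys the same bounds as $m$. It also has the same support, up to a change of $\xi_3$ by at most $4$. The same procedure applies after multiplying $m$ by cutoffs with bounded derivatives. We suppress the integral in $h$ below.

Decompose $z,z,a$ into pieces of frequencies $N_1,N_2,N_3$. Factoring out $d^2c_{N_3}\sim d^2N_3^{-s}$, we may assume that the three factors belong to $\mathcal P$.

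*Step 4: separated triples.* Attach $\Phi$ to the factor of middle frequency. If $N_3=N_{\min}$, the second bound in (5.3) is $\lesssim N_3+|\eta_1-\eta_2|$. Lemma 3.4(b) and (5.1) then bound the contribution by $|J|^{1/2}\beta d^2\log N_{\max}$ times
$$N_3^{-s}N_{\min}^{1/2}\Big(\frac{N_{\min}}{N_{\max}}\Big)^{1/3}\frac{N_{\rm med}}{N_{\max}}.\tag{5.4}$$
This is $\lesssim N_{\max}^{-\delta}$.

Otherwise $N_3\ge N_{\rm med}$, and the first bound in (5.3) is $\lesssim(N_{\min}N_{\max})^{1/2}$. We obtain (5.4) multiplied by $(N_{\max}/N_{\min})^{1/2}$, which is $\lesssim N_{\max}^{1/2-s}$. In both cases the sum over all separated triples converges.

*Step 5: comparable triples.* Now all $N_i\sim N$. Split $m$ smoothly into $O(\log^3N)$ pieces on which $\langle\xi_i\rangle\sim M_i$, with $M_i\ge1$ dyadic. Relabel the factors as $p_1,p_2,p_3$ so that $M_1\le M_2\le M_3$. Then $M_2\sim M_3$. Put $Q=M_1M_3$. Whichever factor came from $a$, (5.3) gives
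$$|\partial^jm|\lesssim Q^{1/2}+N^{-1}\max_{i,k}|v_i-v_k|.\tag{5.5}$$
Since $s>1/2$, it suffices to bound each normalized piece by
$$|J|^{1/4}\beta\varrho^{5/4}N^{1/2}\log^2N.\tag{5.6}$$

We use the following count. Suppose $Q\lesssim D$ and $|v_1-v_k|\lesssim D$. Since $\xi_1^2\lesssim Q$, we have $\eta_1^2=v_k+O(D)$. As $1+v_k\sim N^2$, for fixed $(\xi_k,l_k)$ the number of possible $l_1$ is
$$n\lesssim1+D/N.\tag{5.7}$$

Let $D_0=N+\varepsilon_0Q$, where $\varepsilon_0$ is a small absolute constant. Put $\chi_D=\chi(\frac{v_1-v_2}D)\chi(\frac{v_1-v_3}D)$, and write
$$m=m\chi_{D_0}+\sum_{D=D_0,2D_0,\dots}m\,(\chi_{2D}-\chi_D).$$
Only $D\lesssim N^2$ occur. The cutoffs have bounded derivatives because $D\ge N$.

Each term of the sum splits into two smooth pieces. On each piece all velocity differences are $O(D)$, and $|v_1-v_k|\ge D$ for one $k\in\{2,3\}$. Attach $\Phi$ to the factor other than $p_1$ and $p_k$. By (5.5), the symbol and its derivatives are $O(D^{1/2})$. Lemma 3.3(b), (5.7) and (5.1) give the bound
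$$D^{1/2}(D/N)^{1/2}D^{-1}\log N\cdot\beta N|J|^{1/2}=|J|^{1/2}\beta N^{1/2}\log N.$$
The sum over $D$ is within (5.6).

For $m\chi_{D_0}$, attach $\Phi$ to $p_3$. We obtain trilinear forms whose symbol is $O(Q^{1/2})$ and supported in
$$\max_k|v_1-v_k|\le CN+2\varepsilon_0Q.$$
By Step 1, (3.5) and (5.1), each of the three factors now satisfies
$$\|p\|_*\lesssim1,\qquad\|\mathcal Lp\|_2\lesssim Y:=\beta N\varrho^{5/3}.$$
It suffices to bound these forms by $|J|^{1/4}N^{1/2}(Y/N)^{3/4}\log N$.

At a fixed time, apply Cauchy–Schwarz as in Lemma 3.3(a), using (5.7) and $|\xi_1|\lesssim M_1$. Any form with this symbol size and support is bounded on $L^2\times L^2\times L^2$ by a constant times
$$B=Q^{1/2}M_1^{1/2}(1+Q/N)^{1/2}\log N.$$
If $M_1\lesssim1$, then $B\lesssim N^{1/2}\log N$ and we are done. So let $M_1$ be large. We split the support sharply into two parts.

On the first part, $\max_k|v_1-v_k|\le3\varepsilon_0Q$. Since $\omega=\xi v-2\xi^3$ and $\xi_1+\xi_2+\xi_3=0$,
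$$\Omega:=\omega_1+\omega_2+\omega_3=\xi_2(v_2-v_1)+\xi_3(v_3-v_1)-6\xi_1\xi_2\xi_3.$$
Hence $|\Omega|\gtrsim QM_3$ if $\varepsilon_0$ is small. Integrate by parts in time, using
$$(\partial_t-i\Omega)\prod_j\hat p_j=\sum_j\widehat{\mathcal Lp_j}\prod_{k\ne j}\hat p_k.$$
Together with the fixed-time estimate, this bounds the form by $B\min\{|J|,\,Y/(QM_3)\}$.

- If $Q\le N$, the geometric mean gives $|J|^{1/2}Y^{1/2}\log N$.
- If $Q>N$, the geometric mean with exponents $1/4$ and $3/4$ gives $|J|^{1/4}(Y/N)^{3/4}N^{1/4}M_1^{3/4}M_3^{-1/2}\log N$.

Both bounds suffice, since $Y\ge N$ and $M_1\le M_3\lesssim N$.

On the second part, $|v_1-v_k|>3\varepsilon_0Q$ for some $k$. This forces $Q\lesssim N$, so $n\lesssim1$. Lemma 3.3(a) with $D\sim Q$ gives $|J|^{1/2}Y^{1/2}\log N$. This proves (5.6), and hence (5.2). ∎

## 6. Global bounds and proof of Theorem 1

**Proposition 6.1.** *Let $u\in L^\infty(0,T;\mathcal H^1)$ be a weak solution with $\|u_0\|_{\mathcal H^s}\le R$, where $R\ge1$. Then $\|u\|_{L^\infty(0,T;\mathcal H^s)}\le C(s,L,R,T)$.*

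*Proof.* Since $u_t\in L^\infty\mathcal H^{-2}$, we have $u\in C([0,T];\mathcal H^s)$. The $L^2$ norm is conserved, because
$$\frac d{dt}\|P_{\le k}u\|^2=\langle u^2,\partial_xP_{\le k}^2u\rangle\to0$$
boundedly as $k\to\infty$.

Let $N$ be a large dyadic number and $\lambda=N^{1-s}$. Choose a dyadic $K_0\in[\lambda,2\lambda)$, and set
$$c_K=C_0R\max(\lambda/K,\ K^{-s}).$$
This sequence satisfies the assumptions of Section 4, with $c_{K_0}\le C_0R$. Also $b_K\lesssim1$ for $K\gtrsim N$.

Assume that $\|u_K(t)\|\le c_K$ for all $K$ and all $t\in[0,T']$, where $T'\le T$. We improve this bound to $c_K/2$. Constants $C$ may depend on $C_0R$, while $C_1$ depends only on $s$ and $L$.

For $K=K_0$, conservation of the $L^2$ norm gives $\|u_{K_0}(t)\|\le C_1R$. For $K\ge N$, (4.3) gives
$$\|u_K(t)\|^2\le\|u_K(0)\|^2+C(1+T)K^{-2s-\delta/2}.\tag{6.1}$$

For the remaining $K$, put $u^{\rm lo}=P_{\le N}u$ and $u^{\rm hi}=u-u^{\rm lo}$, and define
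$$\mathcal E=\tfrac12\langle-\Delta u^{\rm lo},u\rangle-\tfrac16\int u^2u^{\rm lo}.$$
Let $\mu=\chi(r/N)$ and $\bar\mu=(\mu_1+\mu_2+\mu_3)/3$. Using the equation, the increment of $\mathcal E$ over $J$ equals
$$\tfrac16\sum_{N_1,N_2,N_3}\Lambda_{im}(u_{N_1},u_{N_2},u_{N_3})-\tfrac19\int_J\!\int_\Sigma u^3\,\partial_xu^{\rm lo},\tag{6.2}$$
where
$$m=\sum_j\omega_j\mu_j-\bar\mu\sum_j\omega_j=\tfrac13\sum_{j<k}(\omega_j-\omega_k)(\mu_j-\mu_k).$$
To justify (6.2), replace $u^2$ in $\mathcal E$ by $(P_{\le k}u)^2$, differentiate, and let $k\to\infty$. The quartic terms converge because $u\in L^\infty H^1$. The cubic series converges absolutely by the next estimates.

Order $N_1\le N_2\le N_3$. The symbol vanishes unless $N_1\lesssim N\lesssim N_3$. For comparable triples, Lemma 3.4(a) applies to the three terms in the second formula for $N^{-2}m$. With (4.2), it gives $CN^{5/2-3s}\log^2N$.

For separated triples, Lemma 3.4(b) applies to $N_3^{-2}m$. To see this, use the first formula, with $F=N_3^{-2}\omega\mu$ and $F=N_3^{-2}\omega$, and note that $|\partial^j\bar\mu|\lesssim N^{-j}$. As in (4.5), the resulting bound is
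$$CN_1^{3/2}c_{N_1}b_{N_1}\,N_3c_{N_3}^2\log N_3\lesssim N^{3/2-s}N_3^{1-2s}\log N_3.$$
So the cubic series is $O(N^{5/2-3s}\log^3N)=O(\lambda^2N^{-\delta})$.

For the quartic term, Bernstein's inequality gives
$$\|u^{\rm lo}\|_{L^\infty}+\|u^{\rm lo}_x\|\lesssim\lambda\log N,\qquad\|u_x^{\rm lo}\|_{L^\infty}\lesssim\lambda N,$$
$$\|u^{\rm hi}\|\lesssim N^{-s},\qquad\|u^{\rm hi}\|_{L^3}\lesssim N^{1/3-s}.$$
Expand $u^3$ and use $\int(u^{\rm lo})^3u^{\rm lo}_x=0$. This yields
$$\Big|\int u^3u^{\rm lo}_x\Big|\lesssim\lambda^3N^{-s}\log^3N+\lambda^2N^{1-2s}\log N+\lambda N^{2-3s}\lesssim\lambda^2N^{-\delta}.$$

Finally, $|\int u^2u^{\rm lo}|\lesssim\lambda\log N$, and at $t=0$ we have $\langle-\Delta u^{\rm lo},u\rangle\le C_1R^2\lambda^2$. Summing (6.2) over intervals of length at most one gives, for $K_0<K<N$,
$$K^2\|u_K(t)\|^2\le C_1R^2\lambda^2+C(1+T)\lambda^2N^{-\delta}+C\lambda\log N.$$

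Choose $C_0$ large in terms of $C_1$, and then $N$ large in terms of $C_0,R,T$. In all three frequency ranges we obtain $\|u_K(t)\|\le c_K/2$. This bound holds at $t=0$, and $\sup_K\|u_K(t)\|/c_K$ is continuous in $t$. So it holds on $[0,T]$. Use it for $K<N$, and sum (6.1) with weights $K^{2s}$ for $K\ge N$. ∎

**Proof of Theorem 1.** First let $s<1$. Uniqueness follows from Proposition 5.1.

By [BF, Theorem 1.2], there are weak solutions $u^n\in L^\infty(0,T;\mathcal H^1)$ with data $P_{\le n}u_0$. They are bounded in $L^\infty\mathcal H^s$ by Proposition 6.1. By Proposition 5.1 they form a Cauchy sequence in $C([0,T];\mathcal H^{-1})$, and hence in $C([0,T];L^2)$ by interpolation. The limit $u$ is a weak solution and obeys the bound of Proposition 6.1.

By (4.6),
$$\sum_{N\ge K}N^{2s}\|u_N\|_{L^\infty L^2}^2\le\sum_{N\ge K}N^{2s}\|P_Nu_0\|^2+CK^{-\delta/2}.\tag{6.3}$$
Each $u_N$ is continuous in time, so $u\in C([0,T];\mathcal H^s)$. For a convergent sequence of data, (6.3) makes the high frequencies uniformly small, and Proposition 5.1 gives convergence of the low frequencies. This proves continuous dependence.

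For $s=1$, use the result just proved with $s_0=31/32$. Then $\delta=15/64$ and $2s_0+\delta/2>2$. So the error in (4.6) is summable with weights $N^2$, and the preceding paragraph applies in $\mathcal H^1$.

Since $T$ is arbitrary, the solution exists for all $t\ge0$. The symmetry $(t,x)\mapsto(-t,-x)$ handles negative times. ∎

## 7. Proof of Theorem 2

Here $K_0=1$, and $S(t)$ is the free group, with symbol $e^{it\omega}$.

**Lemma 7.1.** *Let $\varphi_1$ have frequency $K$. If $\varphi_2$ has spectrum in $\{r\ge8K\}$, then*
$$\|S(t)\varphi_1\cdot S(t)\varphi_2\|_2\lesssim K^{1/2}\|\varphi_1\|\,\|\varphi_2\|_{\mathcal H^{-1}}.\tag{7.1}$$
*For every $\varphi_2\in L^2$,*
$$\|S(t)\varphi_1\cdot\partial_xS(t)\varphi_2\|_2\lesssim K^{15/16}\|\varphi_1\|\,\|\varphi_2\|.\tag{7.2}$$

*Proof.* Estimate (7.1) follows from Bernstein's inequality in $y$ and (3.1). It also gives (7.2) for the part of $\varphi_2$ with $r\ge8K$.

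For the rest, by Hölder's inequality and dyadic summation, it suffices to prove the following. If $\varphi$ has spectrum in $\{r\le8K,\ M\le\xi\le2M\}$, where $M\in2^{\mathbb Z}$, then
$$\|S(t)\varphi\|_{L^4(J\times\Sigma)}^4\lesssim\min(M^{1/2},M^{-1/3})\log(2K)\,\|\varphi\|^4.\tag{7.3}$$
Indeed, (7.3) yields the factor $K^{11/12}\log^{1/2}(2K)$ in (7.2).

Extend the $e_l$ as trigonometric functions of period $4L$, so that $\eta$ ranges over a lattice. Insert a time cutoff that is at least $1$ on $J$ and has Fourier support in $[-1,1]$. Fix an output frequency $(\xi,\eta)$ of $(S(t)\varphi)^2$, and write the input frequencies as $(\xi/2\pm p,\ \eta/2\pm q)$. Then $\xi\sim M$, $|p|\lesssim M$ and $|q|\lesssim K$, with $q$ in a shifted lattice. By Plancherel and Cauchy–Schwarz, the constant in (7.3) is controlled by the supremum over $\tau,\xi,\eta$ of the measure of
$$\{(p,q):|3\xi p^2+2\eta pq+\xi q^2-\tau|\le1\}.$$
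This argument may be applied separately on different sets of output frequencies.

If $M<1$, there are $O(M^{-1/2})$ values of $q$ for each $p$. So the measure is $O(M^{1/2})$.

Let $M\ge1$ and $\sigma=M^{-1/3}$. The quadratic form equals $3\xi(p+\eta q/3\xi)^2+\alpha q^2$, where $\alpha=\xi-\eta^2/3\xi$. Suppose first that the output lies outside the two strips $|\xi\mp\eta/\sqrt3|\le\sigma$. Then $|\alpha|\ge\sigma$, and the measure is
$$\lesssim M^{-1/2}\sum_{|q|\lesssim K}\langle\tau-\alpha q^2\rangle^{-1/2}\lesssim(M\sigma)^{-1/2}\log(2K).$$
Here we used that at most $C\min(K,(2^j/\sigma)^{1/2})$ values of $q$ satisfy $|\tau-\alpha q^2|\le2^j$, for $j\ge0$.

For outputs in one of the strips, split $\varphi=\sum_j\varphi^j$ according to $\xi_1\mp\eta_1/\sqrt3\in[j\sigma,(j+1)\sigma)$. Only pairs $\varphi^j,\varphi^k$ with $j+k=O(1)$ contribute. For a fixed value of $\xi_1\mp\eta_1/\sqrt3$, the form is a quadratic polynomial in $q$ with leading coefficient $2\xi\pm2\eta/\sqrt3\gtrsim1$. So $O(1)$ values of $q$ occur, and the measure for each pair is $O(\sigma)$. Sum in $j$ by Cauchy–Schwarz.

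Since $(M\sigma)^{-1/2}=\sigma=M^{-1/3}$, this proves (7.3). ∎

**Proof of Theorem 2.** Replacing $u$ by $u(t,x+g'(0)t,y)$ and subtracting a constant from $g$, we may assume $g(0)=g'(0)=0$. By iteration it suffices to treat $J=[0,T]$ with $T\le1$.

Let $\varepsilon=1/128$ and $G=\sum_KK^\varepsilon|u_K|$. Bernstein's inequality gives $\|u_K\|_{L^\infty}\lesssim1$. By Hölder's inequality, for any set $\mathcal K$ of dyadic numbers,
$$\Big|\sum_{K\in\mathcal K}u_K\Big|+\Big|\sum_{K\in\mathcal K}u_K\Big|^b\lesssim\sum_{K\in\mathcal K}K^\varepsilon|u_K|.\tag{7.4}$$

Let $\beta_K$ be the infimum of $\int\|\varphi_\nu\|\,d\nu$ over all representations, on any measure space,
$$u_K(t)=\int\theta_\nu(t)S(t)\varphi_\nu\,d\nu,\qquad t\in J,$$
with $|\theta_\nu|\le1$ and $\varphi_\nu$ of frequency $K$. By Minkowski's inequality, $u_K$ may replace a free solution in Lemma 7.1, with $\beta_K$ in place of its $L^2$ norm.

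In Duhamel's formula, the datum and the force contribute $O(N^{-1})$ to $\beta_N$. The remaining term is $-S(t)\Xi_N(t)$, where
$$\Xi_N(t)=\int_0^tS(-t')P_N\partial_xg(u)\,dt'.$$
Since $g'(u)u_x\in L^\infty_tL^{4/3}$, Bernstein's inequality gives $\|\Xi_N'(t)\|\lesssim N^{1/2}$. In particular $\beta_N\lesssim N^{1/2}$.

Suppose that $\beta_K\lesssim K^{-\sigma}$ for some $\sigma\in[-1/2,15/16]$. Let $z=S(t)\varphi$, where $\varphi$ has frequency $N$ and norm $1$. Put $u^{\rm lo}=\sum_{K\ll N}u_K$, and split $g(u)=g(u^{\rm lo})+(g(u)-g(u^{\rm lo}))$. For an interval $I\subset J$, (7.4) and Lemma 7.1 give
$$\begin{aligned}\Big|\int_I\langle\partial_xg(u),z\rangle\,dt\Big|&\lesssim|I|^{1/2}\big(\|u_x^{\rm lo}\|_*\|g'(u^{\rm lo})z\|_2+\|u-u^{\rm lo}\|_*\|Gz_x\|_2\big)\\&\lesssim\frac{|I|^{1/2}}N\Big(\sum_{K\lesssim N}K^{15/16+\varepsilon}\beta_K+\sum_{K\gg N}N^{3/2}K^{\varepsilon-1}\beta_K\Big)\\&\lesssim|I|^{1/2}N^{-\sigma-1/16+\varepsilon}.\end{aligned}$$
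This bounds $\Xi_N$ in $C^{1/2}(J;L^2)$. Interpolating with the Lipschitz bound gives
$$\|\Xi_N\|_{C^{1/2+\varepsilon}(J;L^2)}\lesssim N^{-\sigma-1/16+4\varepsilon}=N^{-\sigma-1/32}.$$

Extend $\Xi_N$ to a $4$-periodic function with comparable Hölder norm. By Bernstein's theorem, a periodic $C^{1/2+\varepsilon}$ function has absolutely summable Fourier coefficients, with sum controlled by its Hölder norm. The usual proof by Parseval's identity applies to Hilbert-valued functions. Hence $\beta_N\lesssim N^{-\sigma-1/32}$.

Starting from $\sigma=-1/2$, finitely many repetitions give $\beta_K\lesssim K^{-31/32}$. By (7.2), for every $\varphi\in L^2$,
$$\|G\,\partial_xS(t)\varphi\|_2\lesssim\sum_KK^{15/16+\varepsilon-31/32}\|\varphi\|\lesssim\|\varphi\|.$$
The same holds for the function $\tilde G$ built from $\tilde u$.

Let $w=u-\tilde u$. By (7.4), $|g(u)-g(\tilde u)|\lesssim(G+\tilde G)|w|$. Duhamel's formula and duality now give
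$$\|w(t)\|\le\|w(0)\|+\|f-\tilde f\|_{L^1L^2}+C\Big(\int_0^t\|w(t')\|^2dt'\Big)^{1/2}.$$
Squaring and applying Gronwall's inequality proves the estimate.

Finally, the assumption on $g''$ in [BF, Theorem 1.2] implies our assumption on $g'$, and $X^{1,\alpha}\subset L^\infty(0,T;H^1)$ for every $\alpha\ge0$. This gives the last assertion. ∎
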